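\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\sN}{\mathsf N}\newcommand{\sG}{\mathsf G}\newcommand{\sK}{\mathsf K}
\newcommand{\sB}{\mathsf B}\newcommand{\sT}{\mathsf T}\newcommand{\sM}{\mathsf M}
\newcommand{\bR}{\mathbb R}\newcommand{\bH}{\mathbb H}\newcommand{\bV}{\mathbb V}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bL}{\mathbb L}
\newcommand{\cC}{\mathcal C}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}\newcommand{\cW}{\mathcal W}\newcommand{\cK}{\mathcal K}
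\newcommand{\cP}{\mathcal P}
\newcommand{\dv}{\operatorname{div}}\newcommand{\gd}{\operatorname{grad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}
\title[Sharp uniqueness for the primitive equations]{Sharp uniqueness for the primitive equations on curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the viscous primitive equations in a layer with a no-slip bottom over a smooth closed surface in $\bR^3$. We show that an initial value of finite energy has exactly one Leray--Hopf solution, which is global and smooth, provided it does not concentrate in thin vertical columns. This criterion is also new in a flat channel. On every surface we then construct an initial value with finite concentration and a continuum of Leray--Hopf solutions. In particular, $L_4$ and $H^{1/2}_2$ are the exact thresholds for uniqueness.
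\end{abstract}
\maketitle

\section{Introduction}
Oceans and atmospheres are thin layers over a curved surface, and their large-scale motion is close to hydrostatic balance. In the resulting model, the \emph{primitive equations}, the vertical velocity has no evolution equation. It is recovered from the horizontal velocity at the cost of one derivative. This loss does no harm to regular solutions, but it limits how rough an initial state can be if it is to determine the flow. The present paper locates this limit.

Let $\Sigma$ be a closed connected surface with Gaussian curvature $\kappa$, and let $I=(-h,0)$, $\sN=\Sigma\times I$, $\Sigma_u=\Sigma\times\{0\}$, $\Sigma_b=\Sigma\times\{-h\}$. We consider
\begin{equation}\label{PE}
\left\{\begin{aligned}
\pa_tv+\nabla_vv+w\pa_zv-(\Delta_\sN+\kappa)v+\gd\pi_s&=0&&\text{in }\sN,\\
\dv\bar v=0,\qquad w=w[v]&:=\textstyle\int_z^0\dv v\,dz'&&\text{in }\sN,\\
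\pa_zv&=0&&\text{on }\Sigma_u,\\
v(0)&=v_0&&\text{in }\sN.
\end{aligned}\right.
\end{equation}
Here $v$ is tangent to $\Sigma$, $\bar v$ is its vertical average, and $\pi_s$ does not depend on $z\in I$. The operators $\nabla,\dv,\gd$ and the connection Laplacian $\Delta_\Sigma$ act along $\Sigma$, and $\Delta_\sN=\Delta_\Sigma+\pa_z^2$. We treat two settings:
\begin{itemize}
\item[(S)] $\Sigma\subset\bR^3$ is smooth, and $v=0$ on $\Sigma_b$;
\item[(T)] $\Sigma$ is a flat rectangular torus, and $\pa_zv=0$ on $\Sigma_b$.
\end{itemize}
Setting (S) is that of Hieber, Shao, Simonett and Wilke \cite{HSSW}. They obtain a unique global smooth solution, in a maximal regularity class, for $v_0\in B^{2/q}_{qp}(\sN)$ with $1/p+1/q\le1$, $\dv\bar v_0=0$ and $v_0=0$ on $\Sigma_b$. Setting (T) is included for comparison with the Euclidean literature.

Let $\bH=\{v\in L_2(\sN;T\Sigma):\dv\bar v=0\}$. We measure the concentration of $v_0$ in vertical columns by
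$$
[v_0]_\rho=\sup_{x\in\Sigma}\frac1{\rho^2}\int_{B_\rho(x)\times I}\min\{|v_0|,\rho|v_0|^2\},\qquad [v_0]=\limsup_{\rho\to0}\,[v_0]_\rho .
$$
For instance, $[v_0]=0$ if the energy in columns of radius $\rho$ is uniformly $o(\rho)$. Our main results are the following.

\begin{theorem}[Global well-posedness]\label{thm:main}
In both settings there is $\eps_0=\eps_0(\Sigma,h)>0$ such that for each $v_0\in\bH$ with $[v_0]<\eps_0$, problem \eqref{PE} has exactly one Leray--Hopf solution. It is global, belongs to $C([0,\infty);\bH)$, and $v$ and $\gd\pi_s$ are smooth for $t>0$.
\end{theorem}
\begin{proof}
Combine Proposition~\ref{prop:LH} with Theorems~\ref{thm:apriori} and~\ref{thm:unique}.
\end{proof}

\begin{theorem}[Non-uniqueness]\label{thm:non}
In setting {\rm(S)}, for every $\Sigma$ and $h$, there are $x_0\in\Sigma$ and $v_0\in\bH$ with
$$
|v_0(x,z)|\le C\operatorname{dist}(x,x_0)^{-1/2},\qquad v_0\in B^{2/q-1/2}_{q\infty}(\sN)\quad(1<q<4),
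$$
for which \eqref{PE} has a continuum of Leray--Hopf solutions. In particular, the condition $[v_0]<\eps_0$ cannot be relaxed to $[v_0]<\infty$.
\end{theorem}
This is proved in Section~\ref{S:non}. The condition in Theorem~\ref{thm:main} holds for large data in many spaces. We write $L_{q,r}$ for the Lorentz spaces and set $s(q)=\max\{3/q-1,\,2/q-1/2\}$.

\begin{corollary}\label{cor:classes}
Let $v_0\in\bH$. Then $[v_0]=0$ in each of the following cases.
\begin{itemize}
\item[(a)] For some $r<\infty$, either $v_0\in L_{4,r}(\sN)$, or $v_0\in L_{q,r}(\Sigma;L_p(I))$ with $4\le q<\infty$ and $2/q+1/p=1$.
\item[(b)] The functions $|v_0(x,\cdot)|$, $x\in\Sigma$, are uniformly integrable on $I$.
\item[(c)] $v_0\in B^{s(q)}_{qp}(\sN)$ with $1<q<4$ and $p<\infty$.
\item[(d)] $\int_I|v_0|^2dz$ is invariant under a Killing field of $\Sigma$ without zeros.
\end{itemize}
Theorem~\ref{thm:main} still applies if one adds an element of $\bH$ that is small in $L_\infty(\Sigma;L_1(I))$, or in a space from {\rm(a)} with $r=\infty$.
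\end{corollary}
\begin{proof}
(a) For $1\le p\le2$ we have $\min\{a,\rho a^2\}\le\rho^{p-1}a^p$. By H\"older's inequality, $[v_0]_\rho\le C\sup_x\|1_{B_\rho(x)}v_0\|^p$ in the norm of $L_{q,\infty}(\Sigma;L_p)$, or of $L_{4,\infty}(\sN)$ with $p=2$. This tends to $0$ if $r<\infty$.

(b) Use $\min\{a,\rho a^2\}\le\rho M^2+a1_{\{a>M\}}$.

(c) If $q<2$, the space embeds into $B^{1/2}_{2p}$, so let $q\ge2$. For $0<s<2/q$ and $1/q_s=1/q-s/2$, the inequalities of Sobolev and Minkowski give $H^s_q(\sN)\subset L_q(I;L_{q_s}(\Sigma))\subset L_{q_s}(\Sigma;L_2)$. Real interpolation yields $B^{s(q)}_{qp}\subset L_{4,p}(\Sigma;L_2)$.

(d) The flow of the field produces about $c/\rho$ disjoint copies of $B_\rho(x)$. Their union has area $O(\rho)$, and hence carries energy $o(1)$.

The last claim follows from the bound in (a) and $[f+g]\le4[f]+4[g]$.
\end{proof}

Combining Corollary~\ref{cor:classes} with Theorems~\ref{thm:main} and~\ref{thm:non} gives the exact thresholds.
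\begin{corollary}\label{cor:sharp}
In setting {\rm(S)}, Leray--Hopf solutions are unique for all $v_0\in\bH$ that belong to
\begin{itemize}
\item[(a)] $L_{q,r}(\sN)$, $1<q<\infty$, if and only if $q>4$, or $q=4$ and $r<\infty$;
\item[(b)] $B^s_{qp}(\sN)$, $2\le q<4$, $s>0$, if and only if $s>s(q)$, or $s=s(q)$ and $p<\infty$.
\end{itemize}
In particular, uniqueness holds in $L_q$ iff $q\ge4$, and in $H^s_2$, $s\ge0$, iff $s\ge1/2$.
\end{corollary}

\begin{remark}
Since $2/q>s(q)$, and $B^{2/q}_{qp}\subset L_4$ for $q\ge4$, all data of \cite[Theorem 1.1]{HSSW} are covered. The boundary condition on $v_0$ and the restriction $1/p+1/q\le1$ are not needed, and uniqueness holds among all Leray--Hopf solutions. We do not treat data of infinite energy, and we do not prove that $s(q)$ is optimal for $q<2$.
\end{remark}

Weak solutions of the primitive equations go back to Lions, Temam and Wang \cite{LTW}. Cao and Titi \cite{CT} proved global well-posedness in $H^1_2$; see Kukavica and Ziane \cite{KZ} for the no-slip condition. Data in $H^{2/q}_q$ and $B^{2/q}_{qp}$ were reached in \cite{HK,G20}. Uniqueness of weak solutions was shown for continuous data in \cite{KPRZ}, and by Li and Titi \cite{LT} for small bounded perturbations of $L_6$ data with $\pa_zv_0\in L_2$. Ju \cite{Ju} only assumes $v_0,\pa_zv_0\in L_2$; his class is not comparable with ours. Giga, Gries, Hieber, Hussein and Kashiwabara constructed mild solutions for small perturbations of continuous data in $L_\infty(L_1)$ for stress-free walls \cite{G21}, and in $L_\infty(L_p)$, $p>3$, for a no-slip bottom \cite{G20b}.

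The closest results are very recent, and all concern flat channels with stress-free walls. Li, Liu, Titi and Wang \cite{LLTW1} proved uniqueness for $L_2$ data in two dimensions. In three dimensions, Liao and Tan \cite{LiaoTan} found non-unique Leray--Hopf solutions with data in $L_3$. Li, Liu, Titi and Wang \cite{LLTW2} found them with data in $L_{4,\infty}(L_\infty)$ and in $L_\infty(L_1)$. They also announce a companion paper on uniqueness in $L_2\cap L_q(L_p)$ for $4\le q<\infty$, $2/q+1/p=1$, which identifies the thresholds $L_4$ and $H^{1/2}_2$ in setting (T). We have not seen that proof and do not use it.

Already in setting (T), Theorem~\ref{thm:main} goes beyond these uniqueness results. The announced one is the case $r=q$ of Corollary~\ref{cor:classes}(a). The cases $r>q$ close the gap to the first counterexample of \cite{LLTW2}, and (b) gives large data in the endpoint space $L_\infty(L_1)$. Case (d) contains \cite{LLTW1} and allows three-dimensional competitors. It also covers all axisymmetric $L_2$ data on a torus of revolution. Theorem~\ref{thm:non} extends non-uniqueness to curved surfaces and to the no-slip condition.

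Several of the ideas have earlier sources. Morrey conditions for the Navier--Stokes equations appear in \cite{LR}, and the use of a decay rate to absorb a coefficient $\eps/t$ in \cite{Bar}. Section~\ref{S:apriori} combines Nash's iteration \cite{Nash} with a relative entropy in the sense of \cite{Daf}. In Section~\ref{S:unique} the difference of two solutions is measured with negative vertical regularity, as in \cite{LLTW1}, and Step~2 there is a parabolic form of Uchiyama's lemma \cite{Nik}. Section~\ref{S:non} follows the instability strategy of Jia and \v Sver\'ak \cite{JS}. The mechanism, a vertical velocity that shifts the phases of rapid vertical oscillations, is that of \cite{LiaoTan,LLTW2}. In place of their explicit expanding modes we use a subharmonicity argument in the spirit of \cite{Ves}.

\medskip
The paper has the following structure. Section~\ref{S:pressure} treats weak solutions and the pressure. Section~\ref{S:apriori} gives pointwise bounds for every Leray--Hopf solution with small $[v_0]$, and Section~\ref{S:unique} shows that these bounds imply uniqueness. Section~\ref{S:non} proves Theorem~\ref{thm:non}. Standard inequalities are listed in Appendix~\ref{S:app}.

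\medskip\noindent\textbf{Notation:}
We write $d=z+h$, $\nabla^\sN=(\nabla,\pa_z)$ and $\dv(a\otimes b)=\nabla_ab+(\dv a)b$. The function $|f|_p$ on $\Sigma$ is the norm of $f(x,\cdot)$ in $L_p(I)$, and $\|f\|_{q,p}=\||f|_p\|_{L_q(\Sigma)}$. The symbol $\|f\|_q$ denotes the $L_q$-norm over the spatial domain of $f$. Moreover, $G_t$ is the scalar heat semigroup of $\Sigma$, or its kernel, and $\bQ$ is the Helmholtz projection onto gradients on $\Sigma$. We let $\bV=\bH\cap H^1_2$, with $v=0$ on $\Sigma_b$ in setting (S). We fix a smooth $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. Always $T\le1/2$, and constants do not depend on $T$. In Sections~\ref{S:pressure}--\ref{S:unique} they depend only on $\Sigma$ and $h$, unless stated otherwise.

\section{Weak solutions and the surface pressure}\label{S:pressure}
A \emph{Leray--Hopf solution} is a function $v\in C_w([0,\infty);\bH)\cap L_{2,loc}([0,\infty);\bV)$ with $v(0)=v_0$ that satisfies \eqref{PE} weakly against smooth $\bV$-valued test fields, and
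$$
\|v(t)\|_2^2+2\int_s^t\|\nabla^\sN v\|_2^2\le\|v(s)\|_2^2+2\int_s^t(\kappa v,v),\qquad t\ge s,
$$
for $s=0$ and almost all $s>0$. We use the following known fact: for $v_0\in\bV$ there is a global solution in $C([0,\infty);\bV)\cap L_{2,loc}([0,\infty);H^2_2)$ that is smooth for $t>0$. See \cite[Corollary 1.2, Proposition 4.5]{HSSW} for (S) and \cite{CT,LT} for (T).

\begin{proposition}\label{prop:LH}
Each $v_0\in\bH$ has a Leray--Hopf solution. Every such solution is smooth for $t>0$ and lies in $C([0,\infty);\bH)$. Two of them that agree at a positive time agree afterwards.
\end{proposition}
\begin{proof}
We argue as in \cite{LT}. Approximate $v_0$ by elements of $\bV$. The corresponding solutions are bounded in $L_\infty(L_2)\cap L_2(H^1_2)$, and by \eqref{A2} their time derivatives are bounded in $L_2((\bV\cap H^3_2)')$. The Aubin--Lions lemma yields existence.

Next, let $v$ be a Leray--Hopf solution, and let $s$ be a starting time for the energy inequality with $v(s)\in\bV$. Let $y$ be the regular solution with $y(s)=v(s)$, and $U=v-y$. Testing with $y$ on $[s+\delta,t]$ and letting $\delta\to0$ gives
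$$
\|U(t)\|_2^2+2\!\int_s^t\!\|\nabla^\sN U\|_2^2\le C\!\int_s^t\!\big(\|U\|_2^2+\|\nabla y\|_2\|U\|_4^2+\|\nabla U\|_2\|\pa_zy\|_{4,2}\|U\|_{4,2}\big).
$$
By \eqref{A1} and the inequalities of Sobolev and Young, the right side is at most $\int\|\nabla^\sN U\|_2^2+C\int(1+\|y\|_{H^1}^2\|y\|_{H^2}^2)\|U\|_2^2$. Hence $U=0$. This applies to almost every $s$. Continuity at $t=0$ follows from the energy inequality.
\end{proof}

Let $y$ be smooth, satisfy the boundary conditions, and solve
$$
\pa_ty-(\Delta_\sN+\kappa)y+S+\pa_z\cC+P=0,\qquad\dv\bar y=0 .
$$
Here $\cC=0$ on $\pa\sN$, and $P$ is a gradient on $\Sigma$. Since $\Delta_\Sigma-\kappa$ preserves solenoidal fields, averaging gives $P=\bQ(2\kappa\bar y-\bar S-\tau/h)$ with $\tau=\pa_zy|_{\Sigma_b}$. In setting (T) we have $\tau=0$, and we put $\cW_0=\cW=0$. In setting (S), Duhamel's formula gives $\tau=\cW_0y(0)-\cW(S+P,\cC)$, where, with $E(t)=e^{t(\Delta_\Sigma+\kappa)}$,
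\begin{align*}
\cW_0y_0(t)&=\int_Ik(t,d)E(t)y_0\,dz,\\
\cW(S,\cC)(t)&=\int_0^t\!\!\int_IE(t-s)\big[k(t-s,d)S(s)-\pa_dk(t-s,d)\,\cC(s)\big]dz\,ds .
\end{align*}
By the method of images, $k(t,d)=(4\pi)^{-1/2}t^{-3/2}\sum_{n\in\mathbb Z}(-1)^n(d+2nh)e^{-(d+2nh)^2/4t}$. Pairing the terms $\pm n$ shows that $|k|+d|\pa_dk|\le Ck_0$, where $k_0=d\,t^{-3/2}e^{-d^2/8t}$. Consequently,
\begin{equation}\label{wall}
|\cW(S,\cC)|\le C\cK(|S|+|\cC|/d),\qquad\cK H(t):=\int_0^t\!\!\int_Ik_0(t-s,d)G_{t-s}H(s)\,dz\,ds .
\end{equation}
For arbitrary data, we denote by $\cP(y_0,f,S,\cC)$ the solution of the linear Volterra equation
\begin{equation}\label{volterra}
P=\bQ\big(f-\bar S-h^{-1}\cW_0y_0+h^{-1}\cW(S+P,\cC)\big).
\end{equation}
Thus the pressure gradient of $y$ is $\cP(y(0),2\kappa\bar y,S,\cC)$. We also set $\tau_*(t)=\int_Ik_0(t,d)\|y_0(\cdot,z)\|_{L_2(\Sigma)}dz$, so that $\|\cW_0y_0(t)\|_q\le Ct^{1/q-1/2}\tau_*(t)$ for $q\ge2$.

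\begin{lemma}\label{lem:pressure}
{\rm(a)} $\int_0^\infty t^{1/2}\tau_*^2\,dt\le C\|y_0\|_2^2$.

{\rm(b)} Let $1<q<\infty$ and $0\le\beta<q-1$. For small $T$, the field $P=\cP(y_0,f,S,\cC)$ satisfies
$$
\int_0^Tt^\beta\|P\|_q^q\,dt\le C_{q,\beta}\int_0^Tt^\beta\Big(\|\cW_0y_0\|_q^q+\|f\|_q^q+\big\||S|+|\cC|/d\big\|_{q,1}^q\Big)dt .
$$

{\rm(c)} If $y_0/d,f,S,\cC/d$ are bounded, then $P\in L_\infty((0,T);L_q)$ for all $q<\infty$.
\end{lemma}
\begin{proof}
(a) Substitute $t=s^2$, $d=su$, and apply Minkowski's inequality in $u$.

(b) For $\varphi\ge0$ on $(0,T)\times\Sigma$, let $\varphi^*=\sup_{\sigma>0}G_\sigma\varphi$, and let $\mathcal M$ be the Hardy--Littlewood maximal operator in time. Since $k_0(t,d)\le Cd^{-2}(1+t/d^2)^{-3/2}$,
$$
\int_s^Tk_0(t-s,d)G_{t-s}\varphi(t)\,dt\le C\mathcal M\varphi^*(s),\qquad\text{uniformly in }d.
$$
The maximal theorems of Stein and Muckenhoupt, and duality, give $\int t^\beta\|\cK H\|_q^q\le C\int t^\beta\|H\|_{q,1}^q$. As $P$ does not depend on $z$,
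$$
\|\cK|P|(t)\|_q\le C\int_0^t(t-s)^{-1/2}\|P(s)\|_q\,ds\le CT^{1/2}\mathcal M(\|P\|_q)(t).
$$
So \eqref{volterra} is solved by a Neumann series, with the stated bound.

(c) The terms of \eqref{volterra} that do not contain $P$ are bounded in $L_q$. Now apply Gronwall's inequality.
\end{proof}

\section{A priori estimates}\label{S:apriori}
\begin{theorem}\label{thm:apriori}
For each sufficiently small $\eps>0$ there is $\eps_0>0$ with the following property. If $[v_0]<\eps_0$, then every Leray--Hopf solution satisfies, for some $T>0$,
\begin{equation}\label{kato}
\|v(t)\|_\infty\le\eps t^{-1/2},\qquad\|v(t)\|_{\infty,2}\le\eps t^{-1/4},\qquad0<t\le T.
\end{equation}
\end{theorem}
A continuity argument is not available, since for a weak solution the quantities $t^{1/2}\|v\|_\infty$ and $t^{1/4}\|v\|_{\infty,2}$ need not be bounded a priori. Instead we compare $v$ with the solution $b$ of a linear problem that is strongly damped where $v$ is large. The comparison uses an entropy that ignores $b$ in that region.

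\begin{lemma}\label{lem:entropy}
There are $R\ge6$, $c>0$, and a convex $C^2$-function $\Psi$ with bounded Hessian on $\{(\xi,\theta)\in\bR^2\times\bR^2:|\theta|\le1\}$ with the following properties.
\begin{itemize}
\item[(a)] $\Psi$ is $O(2)$-invariant, and $c|\xi-\theta|^2\le\Psi\le C|\xi-\theta|^2$.
\item[(b)] $\Psi$ depends only on $\xi-\theta$ for $|\xi|\le2$, and only on $\xi$ for $|\xi|\ge2R$.
\item[(c)] $\Psi^\mu(\xi,\theta):=\mu^2\Psi(\xi/\mu,\theta/\mu)$ is nondecreasing in $\mu\ge|\theta|$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Phi(\xi)=(1+|\xi|^2)^{3/4}-1$, $\Lambda(\xi)=(|\xi|-2)_+^3/|\xi|$, $\sigma(\xi)=\zeta(|\xi|/R)^2$, and
$$
\Psi=\sigma(\xi)\Phi(\xi-\theta)+(1-\sigma(\xi))\Phi(\xi)+c_1\Lambda(\xi).
$$
The functions $\Phi$ and $\Lambda$ are convex with bounded Hessians, and $\Lambda''$ is at least the identity for $|\xi|\ge6$. Properties (a) and (b) are immediate.

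Property (c) means that $\mathsf D\Psi\ge0$, where $\mathsf D=2-\xi\cdot\pa_\xi-\theta\cdot\pa_\theta$. With $u=1+|\xi|^2$ we have $\mathsf D\Phi=\frac12u^{3/4}+\frac32u^{-1/4}-2$. This is nonnegative, and at least $c|\xi|^{3/2}$ for $|\xi|\ge1$. Moreover, $\mathsf D\Lambda\ge-6|\xi|$. Hence $\mathsf D\Psi\ge0$ for $|\xi|\le2$, and otherwise
$$
\mathsf D\Psi\ge c|\xi|^{3/2}-6c_1|\xi|-C|\xi|^{1/2}1_{\{|\xi|\ge R\}}\ge0,
$$
if $c_1$ is small and $R$ is large.

Convexity is in question only for $R\le|\xi|\le2R$. There $\Phi''\ge cR^{-1/2}$, $|\Phi'|\le CR^{1/2}$, $|\sigma'|\le C\sqrt\sigma/R$ and $|\sigma''|\le C/R^2$. The second derivative in the direction $(\eta,\vartheta)$ is therefore at least
$$
cR^{-1/2}\sigma|\eta-\vartheta|^2+c_1|\eta|^2-CR^{-1/2}\big(\sqrt\sigma|\eta||\eta-\vartheta|+|\eta|^2\big)\ge(c_1-C'R^{-1/2})|\eta|^2 .
$$
This is nonnegative for large $R$.
\end{proof}

\begin{lemma}\label{lem:linear}
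Let $a,T,\omega,\eps_0>0$ be sufficiently small. Let $v$ be smooth on $[0,T]\times\overline\sN$ with $\dv\bar v=0$, and put $\gamma=a^{-1}t^{1/2}(|v|-at^{-1/2})_+^3$. Let $\Pi=\gd p+F$, where $\gd p,F\in L_\infty((0,T);L_q(\Sigma))$ for all $q<\infty$, and
\begin{equation}\label{force}
\int_0^Ts^{1/2}\|\Pi\|_2^2\,ds\le\omega^2,\qquad\|p(t)\|_4\le\omega t^{-1/2},\qquad\int_{t/2}^t\|F\|_3^2\,ds\le\omega^2t^{-5/6}.
\end{equation}
Let $b_0$ be bounded, with $[b_0]_\rho\le\eps_0$ for $\rho^2\le T$. Then the solution of
\begin{equation}\label{b}
\pa_tb+\nabla_vb+w[v]\pa_zb-(\Delta_\sN+\kappa)b+\gamma b=-\Pi,\qquad b(0)=b_0,
\end{equation}
with the boundary conditions of \eqref{PE} satisfies $t^{1/2}\|b\|_\infty+t^{1/4}\|b\|_{\infty,2}\le C(\eps_0^{1/2}+\omega)$ on $(0,T]$.
\end{lemma}
\begin{proof}
The coefficients are bounded. So $b$ is bounded, lies in $C([0,T];L_2)\cap L_2(H^1_2)$, and is a strong solution for $t>0$.

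\step1 An integral inequality. Young's inequality gives $|v|X\le\gamma+as^{-1/2}X+a^{1/2}s^{-1/4}X^{3/2}$ at time $s$, for all $X\ge0$. With $X=|\nabla\log G_{t-s}|$ and \eqref{A4} we obtain
\begin{equation}\label{drift}
|v||\nabla G_{t-s}|\le\gamma G_{t-s}+C\sqrt a\,j\,G_{2(t-s)},\qquad j=s^{-\frac12}(t-s)^{-\frac12}+s^{-\frac14}(t-s)^{-\frac34}.
\end{equation}
Note that $\int_0^tj\,ds=C$.

Let $H$ be a convex radial $C^2$-function with $H(0)=0$. Put $\ell=\int_IH(b)\,dz$ and $D=\int_IH''(b)[\pa_zb,\pa_zb]\,dz$. We test \eqref{b} with $e^{-\lambda(t-s)}G_{t-s}(x,\cdot)H'(b)$, where $\lambda\ge0$. There are no boundary terms, as $\pa_zH(b)=0$ on $\pa\sN$. The field $(v,w)$ is solenoidal, so the transport term is bounded by the integral of $|v||\nabla G|H(b)$. The first term of \eqref{drift} is absorbed by the damping, because $b\cdot H'(b)\ge H(b)$. We integrate $\gd p$ by parts and use $|p\dv H'(b)|\le\sum_iH''(b)[\nabla_ib,\nabla_ib]+p^2|H''(b)|$. For $0\le t_0<t$ this yields
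\begin{equation}\label{duh}
\begin{split}
\ell(t)\le e^{-\lambda(t-t_0)}G_{t-t_0}\ell(t_0)&+\int_{t_0}^te^{-\lambda(t-s)}G_{t-s}(\lambda\ell-D)\,ds\\
&+C\int_{t_0}^tG_{2(t-s)}\mathcal N\,ds,
\end{split}
\end{equation}
$$
\mathcal N=\sqrt a\,j\ell+\big||b|H'(b)\big|_1+\big((t-s)^{-1/2}|p|+|F|\big)|H'(b)|_1+p^2|H''(b)|_1 .
$$

\step2 Powers. Take $H=|\xi|^n$ with $n\ge2$, and $t_0=(1-n^{-6})t$. Write $\ell_n$ for $\ell$, and let $M_n=\sup_{t\le T}t^{(n-1)/2}\|\ell_n(t)\|_\infty<\infty$. On $[t_0,t]$ we have $\ell_n\le2M_nt^{-(n-1)/2}$. From \eqref{force} and $\|G_tf\|_\infty\le Ct^{-1/q}\|f\|_q$ we get
\begin{align*}
n\int_{t_0}^tG_{2(t-s)}\big((t-s)^{-1/2}|p|+|F|\big)ds&\le C\omega t^{-1/4},\\
n^2\int_{t_0}^tG_{2(t-s)}p^2\,ds&\le C\omega^2t^{-1/2},
\end{align*}
with $C$ independent of $n$. Also $\ell_{n-i}\le C\ell_n^{1-i/n}$ for $i=1,2$, and $(n-1)/2n\ge1/4$. Hence $t^{(n-1)/2}$ times the last term of \eqref{duh} is at most
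$$
CM_n\big(\sqrt a+T+\omega M_n^{-1/n}+\omega^2M_n^{-2/n}\big).
$$
Thus there is $C_1$ such that, for each $n$, either $M_n^{1/n}\le C_1\omega$ or this quantity is at most $M_n/2$.

\step3 A first bound in columns. Split $b=b_1+b_2$, where $b_1$ solves \eqref{b} with $\Pi=0$ and $b_2$ solves it with $b_0=0$. The energy estimate gives $\|b_2(t)\|_2\le C\int_0^t\|\Pi\|_2\le C\omega t^{1/4}$. Apply Step 2 to $b_2$ with $n=2$ and $\lambda=0$. The first term of \eqref{duh} is at most $Ct^{-1}\|b_2(t_0)\|_2^2$, so $|b_2(t)|_2^2\le C\omega^2t^{-1/2}$.

For $b_1$ we take $H=(\rho^{-2}+|\xi|^2)^{1/2}-\rho^{-1}$. This is comparable to $\min\{|\xi|,\rho|\xi|^2\}$ and satisfies $|\xi||H'|\le2H$. Use \eqref{duh} with $t_0=\lambda=0$. For $\delta>0$, the finite number $\Theta=\sup\ell(t)/(G_{2t}\ell(0)+\delta)$ obeys $\Theta\le C+C(\sqrt a+T)\Theta$. So $\ell(t)\le CG_{2t}\ell(0)$. At $t=\rho^2$, the Gaussian bound and a covering by balls of radius $\rho$ give $\ell(t)\le C\eps_0$. Altogether,
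\begin{equation}\label{orlicz}
\int_I\min\{|b(t)|,t^{1/2}|b(t)|^2\}\,dz\le A:=C(\eps_0+\omega^2),\qquad0<t\le T.
\end{equation}

\step4 Iteration. Apply Step 2 to $b$ with $\lambda=3n^6/t$. The first term of \eqref{duh} contributes at most $2e^{-3}M_n\le M_n/10$. The second is at most $\lambda^{-1}\sup(\lambda\ell_n-D)_+$. Let $f=|b|^{n/2}$, so that $D\ge|\pa_zf|_2^2$.

For $n=2$, \eqref{orlicz} gives $|f|_2^2\le As^{-1/2}+A|f|_\infty$. For $n\ge4$ we have $|f|_2^2\le\ell_{n/2}|f|_\infty$. Hence \eqref{A3} yields
$$
M_2\le CA,\qquad M_n\le\max\{(C_1\omega)^n,\,Cn^3M_{n/2}^2\}\quad(n=4,8,\dots).
$$
The product of the numbers $(Cn^3)^{1/n}$ over dyadic $n$ converges, so $M_n^{1/n}\le C\sqrt A$. The case $n=2$ and the limit $n\to\infty$ give the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apriori}]
Put $\mu=\eps t^{-1/2}$ and $a=2R\eps$, and fix a small $\omega>0$. For $0<\delta\le T$ we work with the smooth solution $v(\cdot+\delta)$, again denoted by $v$. Let $\tau_*$ be formed with its initial value. These initial values are relatively compact in $L_2$. By Lemma~\ref{lem:pressure}(a) we can therefore choose $T$ such that, uniformly in $\delta$,
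$$
T+T^{1/8}\sup\|v\|_2^{1/2}+\|v\|_{L_2((0,T);H^1_2)}+\|t^{1/4}\tau_*\|_{L_2(0,T)}\le\omega ,
$$
and such that $[v_0]_\rho\le\eps_0$ for $\rho^2\le T$.

\step1 The controlled part of the pressure. Let
$$
\hat v=\zeta\Big(\frac{|v|}{2\eps t^{-1/2}}\Big)\zeta\Big(\frac{|v|_2}{2\eps t^{-1/4}}\Big)v,\qquad S=\dv(\hat v\otimes\hat v),\qquad\Pi=\cP(v(0),2\kappa\bar v,S,w\hat v).
$$
The field $\hat v$ is smooth, with $|\hat v|\le Ct^{-1/2}$, $|\hat v|_2\le Ct^{-1/4}$ and $|\nabla\hat v|_2\le C|\nabla v|_2$. By \eqref{A2}, the function $H_0=|S|+|w\hat v|/d$ satisfies $\|H_0\|_{2,1}\le Ct^{-1/4}\|\nabla v\|_2$ and $\|H_0\|_2\le Ct^{-1/2}\|\nabla v\|_2$. Lemma~\ref{lem:pressure} gives the first bound in \eqref{force}, with $C\omega$ in place of $\omega$.

Define $p$, with mean zero, by $\gd p=-\bQ\bar S$, and let $F=\Pi-\gd p$. Then
$$
\|p\|_4\le C\big\||\hat v|_2^2\big\|_4\le Ct^{-3/8}\|v\|_2^{1/2}\le C\omega t^{-1/2}.
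$$
To estimate $F$, let $H=H_0+|\Pi|$ and $u=\|\nabla v\|_2+t^{1/4}\|\Pi\|_2$, so that $\|u\|_{L_2(0,T)}\le C\omega$. We use $|k_0|_\infty\le Ct^{-1}$, $|k_0|_2\le Ct^{-3/4}$ and $\|G_t\|_{L_2\to L_3}\le Ct^{-1/6}$ to get
$$
\|\cK H(t)\|_3\le Ct^{-7/6}\int_0^{t/2}s^{-1/4}u\,ds+Ct^{-1/2}\int_{t/2}^t(t-s)^{-11/12}u\,ds .
$$
The norm of the right side in $L_2(t/2,t)$ is at most $C\omega t^{-5/12}$. The same bound holds for $t^{-1/6}\tau_*$ and for $\|\kappa\bar v\|_3$. By \eqref{wall} and \eqref{volterra}, all of \eqref{force} holds with $C\omega$.

Let $b$ solve \eqref{b} with $b_0=v_01_{\{|v_0|\le1/\delta\}}$. If $\eps_0$ and $\omega$ are small in terms of $\eps$, Lemma~\ref{lem:linear} shows that $b$ satisfies \eqref{kato}.

\step2 The rest of the pressure. We have
$$
\Pi':=\gd\pi_s-\Pi=\cP\big(0,0,\dv(v\otimes v-\hat v\otimes\hat v),\,w(v-\hat v)\big).
$$
The arguments vanish outside the set $\mathcal B$ where $|v|>2\eps t^{-1/2}$ or $|v|_2>2\eps t^{-1/4}$. Since $b$ satisfies \eqref{kato}, we have $|1_{\mathcal B}v|_2\le2|v-b|_2$. Lemma~\ref{lem:pressure}(b) with $q=4/3$, $\beta=0$ now gives
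\begin{equation}\label{rest}
\|\Pi'\|_{L_{4/3}((0,T)\times\Sigma)}\le C\big\||v-b|_2|\nabla v|_2\big\|_{L_{4/3}}\le C\omega\Big(\int_0^T\|v-b\|_{4,2}^4\Big)^{1/4}.
\end{equation}

\step3 Relative entropy. Evaluate $\Psi^\mu$ and its derivatives at $(v,b)$, and set $Z=\Psi^\mu_\xi$. Lemma~\ref{lem:entropy}(a), convexity and the bound on the Hessian give
$$
c|v-b|\le|Z|\le C|v-b|,\qquad|\nabla Z|^2\le C\sum_i(\Psi^\mu)''[(\nabla_iv,\nabla_ib),(\nabla_iv,\nabla_ib)] .
$$
By Lemma~\ref{lem:entropy}(b), $\gamma\Psi^\mu_\theta=0$, and $\Psi^\mu_\xi+\Psi^\mu_\theta=0$ where $|v|\le2\mu$. Where $|v|>2\mu$ we have $\mu\le|v-b|$ and $|v|+|b|\le3|v-b|$. Hence, everywhere,
$$
|\Psi^\mu_\xi+\Psi^\mu_\theta|\le C\mu^{-1}|Z|^2,\qquad|v\cdot\Psi^\mu_\xi+b\cdot\Psi^\mu_\theta|\le C|Z|^2 .
$$
As $\mu$ decreases, the explicit time derivative of $\Psi^\mu$ is nonpositive. The chain rule therefore yields
$$
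\frac d{dt}\int_\sN\Psi^\mu+c\|\nabla Z\|_2^2\le C\int_\sN\big(|Z|^2+\mu^{-1}|\Pi||Z|^2+|\Pi'||Z|\big).
$$
Let $\cE=\sup\|Z\|_2^2+\int_0^T\|\nabla Z\|_2^2$. By \eqref{A1}, $\int_0^T\|Z\|_{4,2}^4\le C\cE^2$. With \eqref{force} and \eqref{rest} we conclude that
$$
\cE\le C\|v(0)-b_0\|_2^2+C(\omega+\omega/\eps)\cE .
$$
For small $\omega$ the last term is absorbed. In the original notation,
$$
\sup_{t\le T}\|v(t+\delta)-b(t)\|_2\le C\|v(\delta)-b_0\|_2\to0\qquad(\delta\to0).
$$
The bounds \eqref{kato} are preserved under limits in $L_2$.
\end{proof}

\section{Uniqueness}\label{S:unique}
\begin{theorem}\label{thm:unique}
There is $\eps>0$ such that two Leray--Hopf solutions $v_1,v_2$ with the same initial value coincide if both satisfy \eqref{kato} for some $T>0$.
\end{theorem}
\begin{proof}
Let $w_j=w[v_j]$, and let $P_j$ be the pressure gradients. Put $U=v_1-v_2$, $W=w_1-w_2$, $P=P_1-P_2$, and
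$$
\sigma_0=|U|_2+\sum_j\big(|v_j|_2|\nabla U|_2+|\nabla v_j|_2|U|_2\big),\qquad\sigma=\sigma_0+|P|.
$$
We apply Lemma~\ref{lem:pressure} on $[\delta,T]$ and let $\delta\to0$. By \eqref{kato} and \eqref{A2}, this shows that $t^{1/4}P_j$ and $t^{1/4}\sigma$ lie in $L_2((0,T)\times\Sigma)$. Since $U(\delta)\to0$ in $L_2$, it also gives
\begin{equation}\label{Pdiff}
\int_0^Tt^{3/4}\|P\|_2^2\le C\int_0^Tt^{3/4}\|\sigma_0\|_2^2 .
\end{equation}
Shrinking $T$, we may assume that $T\le\eps^2$ and $\int_0^Tt^{1/2}\|P_j\|_2^2\le\eps^2$. Define
\begin{gather*}
\cE_\alpha(y)=\sup_{t\le T}t^\alpha\|y\|_2^2+\int_0^Tt^\alpha\big(\|\nabla^\sN y\|_2^2+t^{-1}\|y\|_2^2\big)dt,\\
\cF=\int_0^Tt^{3/4}\|\sigma\|_2^2,\qquad X=\cE_{1/4}(U),\qquad Y=\sum_j\int_0^Tt^{1/4}\|Wv_j\|_2^2 .
\end{gather*}
Both $\cF$ and $X$ are finite. We will show that $\cF\le C\eps^2\cF$ with $C$ independent of $\eps$. In the proof, $O(\cdot)$ may depend on the solutions.

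\step1 Splitting of $U$. For $j=1,2$ and $j'=3-j$ we have
$$
\pa_tU+\pa_z(w_jU)-\Delta_\sN U=-\pa_z(Wv_{j'})-S,\qquad S=\dv(v_1\otimes U+U\otimes v_2)-\kappa U+P,
$$
and $|S|_1\le C\sigma$. Let $m(t)=\int_0^tG_{t-s}\sigma\,ds$. Then $\|m\|_2=O(t^{1/4})$. Testing $(\pa_t-\Delta_\Sigma)m=\sigma$ with $t^{-1/4}m$ gives
\begin{equation}\label{m}
\cE_{-1/4}(m)+\int_0^Tt^{-1/4}\int_\Sigma m\sigma\le C\cF .
\end{equation}
Let $g_j$ solve $\pa_tg_j+\pa_z(w_jg_j)-\Delta_\sN g_j=-S$ with $g_j(0)=0$ and the boundary conditions of \eqref{PE}. To construct it, first cut off $S$ near $t=0$. Kato's inequality gives $(\pa_t-\Delta_\Sigma)|g_j|_1\le|S|_1$, and the same for differences of two approximations. So the approximations converge to a solution, smooth for $t>0$, with $|g_j|_1\le Cm$.

Put $(u_0,S_0)=0$ in setting (S). In setting (T) put $(u_0,S_0)=(\bar U,\bar S)$, and note that there $\bar g_j=\bar U$. Define
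$$
\phi_j=-\int_z^0(g_j-u_0)\,dz',\qquad\chi_j=-\int_z^0(U-g_j)\,dz' .
$$
Then $U=g_j+\pa_z\chi_j$, $W=-\dv(\phi_j+\chi_j)$ and $|\phi_j|\le Cm$. With $L_j=\pa_t+w_j\pa_z-\Delta_\sN$,
\begin{equation}\label{split}
L_j\chi_j=-Wv_{j'},\qquad L_j\phi_j=\int_z^0(S-S_0)\,dz'-w_ju_0,\qquad|L_j\phi_j|\le C\sigma .
\end{equation}
Both fields vanish on $\Sigma_u$. On $\Sigma_b$ they satisfy the Neumann condition in setting (S), and vanish in setting (T). The sum $\phi_j+\chi_j$ vanishes at $t=0$ and solves the heat equation with source $\int_z^0(S-S_0)-w_1U-Wv_2$. This source has $L_2$-norm at most $C\|\sigma\|_2$. Therefore $\|\chi_j\|_2=O(t^{1/4})$.

\step2 The dissipation of $v_j$ as a weight. Let $e=|v_j|_2^2\le\eps^2t^{-1/2}$, $D_j=|\nabla^\sN v_j|_2^2$, $r=|v_j|^4+|v_j|^2+|P_j||v_j|$ and $\mathcal V=t^{-1}+\eps^{-1}t^{1/4}|P_j|$. The equation for $v_j$ gives
\begin{equation}\label{e}
L_j|v_j|^2+|\nabla^\sN v_j|^2\le Cr,\qquad(\pa_t-\Delta_\Sigma)e+\tfrac12D_j\le C|r|_1\le C\eps^2t^{-1/2}\mathcal V .
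\end{equation}
For the second inequality we used $\int_Iw_j\pa_z|v_j|^2=\int_I|v_j|^2\dv v_j$. By \eqref{A1}, every $y$ on $(0,T)\times\Sigma$ satisfies
\begin{equation}\label{V}
\int_0^Tt^\alpha\int_\Sigma\mathcal Vy^2\le C\cE_\alpha(y).
\end{equation}
Suppose now that $y\ge0$ and $(\pa_t-\Delta_\Sigma)y^2\le f+\dv J$, with $f\ge0$ and $|J|\le Ct^{-1/2}y^2$. Since $|\nabla e|^2\le4eD_j$, Young's inequality yields
$$
\frac d{dt}\int_\Sigma ey^2+\frac14\int_\Sigma D_jy^2\le C\eps^2t^{-1/2}\int_\Sigma\big(\mathcal Vy^2+|\nabla y|^2+f\big).
$$
Multiplying by $t^{\alpha+1/2}$, with $\alpha=\pm1/4$, we obtain
\begin{equation}\label{carleson}
\int_0^Tt^{\alpha+1/2}\int_\Sigma D_jy^2\le C\eps^2\Big(\cE_\alpha(y)+\int_0^Tt^\alpha\int_\Sigma f\Big).
\end{equation}
The choice $y=m$, $f=2m\sigma$, together with \eqref{m}, gives $\int_0^Tt^{1/4}\int_\Sigma D_jm^2\le C\eps^2\cF$.

\step3 The estimate for $|v_j|\nabla\phi_j$. By \eqref{split} and \eqref{e},
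$$
L_j(|\phi_j|^2|v_j|^2)+|v_j|^2|\nabla^\sN\phi_j|^2\le Cm\sigma|v_j|^2+Cm^2(|\nabla^\sN v_j|^2+r).
$$
We integrate over $\sN$. The boundary terms vanish, because $\phi_j$ or $v_j$ vanishes on each wall. The term $w_j\pa_z$ contributes at most $C\int m^2|v_j|^2|\nabla v_j|$, which is dominated by the right side. Now multiply by $t^{1/4}$ and use \eqref{m}, \eqref{V} and Step 2. With $\Gamma^2=\sum_j\||v_j|\nabla\phi_j\|_2^2$ the result is
$$
\int_0^Tt^{1/4}\Gamma^2\le C\eps^2\cF .
$$

\step4 The estimate for $\chi=(\chi_1,\chi_2)$. We have $\|Wv_j\|_2\le C\Gamma+C\eps t^{-1/2}\|\nabla\chi\|_2$. Moreover, $\int_\sN\pa_zw_j|\chi_j|^2=2\int_\sN\la\nabla_{v_j}\chi_j,\chi_j\ra$. For small $\eps$, the energy estimate for \eqref{split} reads
$$
\frac d{dt}\|\chi\|_2^2+\|\nabla^\sN\chi\|_2^2\le\frac1{4t}\|\chi\|_2^2+Ct\Gamma^2 .
$$
Since $t^{-1/4}\|\chi\|_2^2\to0$ by Step 1, it follows that $\|\chi(t)\|_2^2\le Ct^{3/4}\int_0^ts^{1/4}\Gamma^2=o(t^{3/4})$. We may thus multiply by $t^{-3/4}$ and integrate from $0$. This gives
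\begin{equation}\label{chi}
\cE_{-3/4}(\chi)+Y\le C\eps^2\cF .
\end{equation}

\step5 The estimate for $U$. We write the equation as
$$
\pa_tU+\nabla_{v_1}U+w_1\pa_zU-(\Delta_\sN+\kappa)U+P=-\dv(U\otimes v_2)-\pa_z(Wv_2),
$$
multiply by $2U$, and integrate over $I$. With $J=-\int_I(|U|^2v_1+2\la v_2,U\ra U)\,dz$ we find
\begin{equation}\label{U}
(\pa_t-\Delta_\Sigma)|U|_2^2+|\nabla^\sN U|_2^2\le\dv J+Ct^{-1}|U|_2^2+C|Wv_2|_2^2-2h\la P,\bar U\ra .
\end{equation}
The last term has integral zero over $\Sigma$, so $X\le C\int_0^Tt^{-3/4}\|U\|_2^2+CY$. The splitting $U=g_1+\pa_z\chi_1$ gives
$$
|U|_2^2\le Cm|U|_\infty+|U|_2|\pa_z\chi_1|_2,\qquad|U|_\infty\le Ct^{1/4}\big(|\pa_zU|_2+t^{-1/2}|U|_2\big).
$$
Hence $\int_0^Tt^{-3/4}\|U\|_2^2\le CX^{1/2}(\cE_{-1/4}(m)+\cE_{-3/4}(\chi))^{1/2}$. By \eqref{m} and \eqref{chi}, $X\le C\cF$.

\step6 Conclusion. By \eqref{U}, we can apply \eqref{carleson} with $y=|U|_2$, $\alpha=1/4$ and $f=C(t^{-1}|U|_2^2+|Wv_2|_2^2+t|P|^2)$. This gives
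$$
\int_0^Tt^{3/4}\int_\Sigma D_j|U|_2^2\le C\eps^2(X+Y+\cF).
$$
By \eqref{kato} and $T\le\eps^2$, the other terms of $\int t^{3/4}\|\sigma_0\|_2^2$ are at most $C\eps^2X$. In view of \eqref{Pdiff} we obtain $\cF\le C\eps^2\cF$. For small $\eps$ this forces $U=0$ on $[0,T]$, and Proposition~\ref{prop:LH} completes the proof.
\end{proof}

\section{Non-uniqueness}\label{S:non}
In this section we work in setting (S). After a dilation we may assume that $h=2\pi$. We fix $q=100$, and let $\bL_\nu$ be the space with norm $\|f\|_{(\nu)}=\|t^{-\nu}f\|_{L_q}$, taken over $(0,T)\times\sN$ or $(0,T)\times\bR^2\times I$. Note that $\|f\|_{(\nu)}\le T^c\|f\|_{(\nu+c)}$ for $c\ge0$.

Let $\sG=(\pa_t-\Delta)^{-1}$ and $\sG_k=(\pa_t-\Delta+4^k)^{-1}$ on $\bR^2$, and $\sG_\Sigma=(\pa_t-\Delta_\Sigma-\kappa)^{-1}$ on $\Sigma$, all with zero initial values. Put
$$
\sK u=\int_z^0(u-\bar u)\,dz',\qquad\cD=-\dv\sG_\Sigma\dv .
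$$
Let $-1+1/q<\nu\le0$. Convolution in time with $t^{\theta-1}$, $\theta>0$, maps $\bL_\nu$ into $\bL_{\nu+\theta}$, by Minkowski's inequality. Maximal $L_q$-regularity persists with these weights \cite{PS}. Hence $\nabla^2\sG$ and $\cD$ are bounded on $\bL_\nu$, and so are $4^k\sG_k$, $2^k\nabla\sG_k$ and $\nabla^2\sG_k$, uniformly in $k$. From $x_i\sG u=\sG(x_iu-2\pa_i\sG u)$ we get
\begin{equation}\label{comm}
\big\||x|\nabla^2\sG u\big\|_{(\nu)}\le C\big(\big\||x|u\big\|_{(\nu)}+\|\nabla\sG u\|_{(\nu)}\big),
\end{equation}
and the same for $\sG_k$.

\subsection{The hydrostatic Stokes problem}
Let $V=\cS(\cR,\cC)$ be the weak solution of
$$
\pa_tV-(\Delta_\sN+\kappa)V+\gd\pi=-\dv\cR-\pa_z\cC,\qquad\dv\bar V=0,\qquad V(0)=0,
$$
with $V=0$ on $\Sigma_b$ and $\pa_zV-\cC=0$ on $\Sigma_u$. We use the following facts from \cite[Theorem 3.3, Proposition 4.1]{HSSW}. For $1<r<\infty$, a shift $\mathsf A$ of the hydrostatic Stokes operator in $L_r$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$. Moreover, $D(\mathsf A^\theta)\subset H^{2\theta}_r$ for $0\le\theta\le1$, and $D(\mathsf A^{1/2})$ consists of the $v\in H^1_r$ with $\dv\bar v=0$ and $v=0$ on $\Sigma_b$.

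\begin{lemma}\label{lem:stokes}
Let $-3/4\le\nu\le-3/8$ and $V=\cS(\cR,\cC)$. Then
$$
\|\nabla^\sN V\|_{(\nu)}+\|V\|_{(\nu+\frac12)}+\sup_tt^{-\nu-0.47}\|V\|_\infty+\|w[V]-\cD\sK\cR\|_{(\nu+\frac38)}\le C\|(\cR,\cC)\|_{(\nu)} .
$$
\end{lemma}
\begin{proof}
By duality, $\mathsf A^{-1/2}$ applied to the projected force is bounded in $L_q$ by $C\|(\cR,\cC)\|_q$. Maximal regularity gives the first bound. The next two follow from Duhamel's formula with the kernels $(t-s)^{-1/2}$ and $(t-s)^{-0.52}$, since $D(\mathsf A^{0.02})\subset L_\infty$.

For the last bound we may assume that $\cR,\cC$ are smooth and compactly supported. Let $\zeta_t=1-\zeta(d/\sqrt t)$. For $z\in I$ let $\varphi_z=\zeta_t(1_{(z,0)}-c_z(t))$, where $c_z$ is chosen so that $\int_I\varphi_z=0$. Then $\varphi_z$ differs from $1_{(z,0)}-|z|/h$ by at most $Ct^{1/2q'}$ in $L_{q'}(I)$. Pairing with $\varphi_z$ removes both the pressure and the wall. For $\psi(z)=\int_I\varphi_zV\,dz'$ we get
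$$
(\pa_t-\Delta_\Sigma-\kappa)\psi=-\dv\int_I\varphi_z\cR\,dz'+\int_I\big(\pa_t\varphi_z\,V+\pa_{z'}\varphi_z\,(\cC-\pa_{z'}V)\big)dz' .
$$
Here $\pa_{z'}\varphi_z$ is the sum of $\zeta_t\delta_z$ and a function with $L_{q'}$-norm at most $Ct^{-1/2q}$, and $|\pa_t\varphi_z|_{q'}\le Ct^{-1/2-1/2q}$. So the last integral is bounded in $\bL_{\nu-1/2q}$, and $\dv\sG_\Sigma$ maps it into $\bL_{\nu+3/8}$. Finally, both $\int_I\varphi_z\cR-\sK\cR$ and $w[V]-\dv\psi$ are bounded in $\bL_{\nu+1/2q'}\subset\bL_{\nu+3/8}$.
\end{proof}

\subsection{An unstable model operator}
Let $f=\int\hat f(\alpha)e^{i\alpha\cdot x}d\alpha$ and $g=\int\hat g(\beta)e^{i\beta\cdot x}d\beta$ on $\bR^2$. We assume that $\hat f,\hat g\in C_c^\infty$ are even, nonnegative and nonzero, and are supported in $|\alpha|\le1$ and $2\le|\beta|\le3$, respectively. For $k\in\mathbb Z$ put
$$
a_k=f_k+ig_k=2^{k/2}\big(e^{4^kt(\Delta-1)}(f+ig)\big)(2^kx).
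$$
Then, for $1\le r\le\infty$,
\begin{equation}\label{ak}
\|\nabla^na_k\|_r+2^k\big\||x|\nabla^na_k\big\|_r\le C_n2^{k(n+1/2-2/r)}e^{-4^kt/2}.
\end{equation}
Define
$$
\sB W=\sum_{k\in\mathbb Z}2^k\big(f_k\sG_k(g_kW)-g_k\sG_k(f_kW)\big),\qquad\sT=-\pa_1^2\sG\sB,\qquad\sM_\infty=\sK\sT .
$$
These operators are causal and commute with the dilation $(t,x)\mapsto(4t,2x)$. By \eqref{ak},
\begin{equation}\label{B}
|\sB W|\le Ct^{-1}\min\{1,\sqrt t/|x|\}\,\sG|W| .
\end{equation}
So they are bounded on $\bL_\nu$, also over the time interval $(0,\infty)$.

\begin{lemma}\label{lem:model}
After multiplying $f$ and $g$ by a positive constant, there is $\nu\in(-0.45,-0.4)$ such that, for every $T$, the operator $\mathrm{Id}-\sM_\infty$ on $\bL_\nu$ has a nontrivial kernel and a right inverse with norm independent of $T$.
\end{lemma}
\begin{proof}
\step1 A holomorphic family. In Fourier variables,
\begin{multline*}
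\widehat{\sB W}(t,\xi)=\sum_k4^ke^{-2\cdot4^kt}\iint\hat f(2^{-k}\alpha)\hat g(2^{-k}\beta)\\
\times\int_0^t(\mathsf e_{\alpha\beta}-\mathsf e_{\beta\alpha})\hat W(t',\xi-\alpha-\beta)\,dt'\,\frac{d\alpha\,d\beta}{16^k},
\end{multline*}
where $\mathsf e_{\alpha\beta}=\exp(-t|\alpha|^2-t'|\beta|^2-(t-t')|\xi-\alpha|^2)$. Let $r=\sqrt t|\xi|$ and $\la r\ra=1+r$. Let $\mathcal Y$ be the space of continuous functions $Y$ with $Y(4t,\xi/2)=Y(t,\xi)$ and $\|Y\|=\sup|Y|/\min\{r,r^{-3}\}<\infty$. If $\hat W=t^sY$, then $\widehat{\sB W}=t^sU$ and $\widehat{\sT W}=t^s\sT_sY$. Here $U$ has the same dilation invariance as $Y$, and
$$
\sT_sY=t\xi_1^2\int_0^1\theta^se^{-(1-\theta)r^2}U(\theta t,\xi)\,d\theta .
$$
Put $\sigma=\re s\ge-1$, $\lambda=2^k\sqrt t$ and $t'=\theta t$. The exponents in $\mathsf e_{\alpha\beta}$ and $\mathsf e_{\beta\alpha}$ differ by a multiple of $t-t'$. On the support of the integrand we therefore have
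\begin{align*}
|\mathsf e_{\alpha\beta}-\mathsf e_{\beta\alpha}|&\le C(1-\theta)\lambda(\lambda+r)e^{\lambda^2-(1-\theta)r^2/40},\\
|Y(t',\xi-\alpha-\beta)|&\le C\|Y\|\sqrt\theta\,\la\lambda\ra^5\la r\ra\la\sqrt\theta r\ra^{-4}.
\end{align*}
Since $\la\sqrt\theta r\ra^{-4}e^{-(1-\theta)r^2/80}\le C\la r\ra^{-4}$, summation in $k$ and integration in $\theta$ give
\begin{equation}\label{Ubound}
|U|\le C\|Y\|\la r\ra^{-2}(2+\sigma+r^2)^{-2}.
\end{equation}
If we integrate in $\xi-\alpha-\beta$ instead of $\alpha$, a derivative in $\xi$ does not fall on $Y$. It costs at most a factor $C\sqrt t/\lambda$ on $\hat f$, which the sum over $k$ tolerates. Hence $|\nabla_\xi U|\le C\sqrt t\,\|Y\|$ for bounded $r$. Splitting the integral for $\sT_sY$ at $\theta=1/2$ yields, for $\sigma>-1$,
$$
|\sT_sY|\le C\big(1+(1+\sigma)^{-1}\big)\|Y\|\,r^2\la r\ra^{-2}(2+\sigma+r^2)^{-3}.
$$
Thus $\sT_s$ is holomorphic on $\re s>-1$. It is compact on $\mathcal Y$ by the Arzel\`a--Ascoli theorem, and
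\begin{equation}\label{decay}
\|\sT_s\|\le C(\re s)^{-3/2}\qquad(\re s\ge1).
\end{equation}

\step2 A nonzero eigenvalue. Let $Y_*=t\xi_1^2e^{-r^2}$. In the integral for $\sT_sY$, replace $e^{-(1-\theta)r^2}U(\theta t,\xi)$ by $e^{-r^2}U(\theta t,0)$. For $\theta\le r^{-2}$ the error is at most $C\|Y\|e^{-r^2}\sqrt\theta\,r$, and for larger $\theta$ we use \eqref{Ubound}. The total error stays bounded in $\mathcal Y$ as $s\downarrow-1$. Since $U(\cdot,0)$ is periodic in $\log t$, we obtain in operator norm
$$
(s+1)\sT_sY\to\mathfrak l(Y)Y_*,\qquad\mathfrak l(Y)=\frac1{\log4}\int_1^4U(t,0)\frac{dt}t ,
$$
where $U$ is formed with $s=-1$. For $Y=Y_*$, scaling turns the sum over $k$ into the integral of the term $k=0$ over $0<t<\infty$. This gives
$$
\mathfrak l(Y_*)\log4=\iint\frac{\hat f(\alpha)\hat g(\beta)(\alpha_1+\beta_1)^2}{2+|\alpha|^2+|\beta|^2+|\alpha+\beta|^2}\Big(\frac1{2+2|\alpha|^2}-\frac1{2+2|\beta|^2}\Big)d\alpha\,d\beta>0 .
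$$
So $\sT_s$ has a nonzero eigenvalue for real $s>-1$ close to $-1$.

\step3 An unstable mode. For $\omega\in\mathbb C$, let $u(\omega)$ be the supremum of $\re s$ over those $s$ for which $\mathrm{Id}-\omega\sT_s$ is singular. If there is no such $s$, let $u(\omega)=-1$. By \eqref{decay}, $u(\omega)\le C(1+|\omega|^{2/3})$. The operators $\sT_s$ and $\sT_{s+2\pi i/\log4}$ are conjugate. Hence $u$ is upper semicontinuous, and the supremum is attained when $u>-1$.

Let it be attained at $(\omega_0,s_0)$. By compactness of $\sT_s$, the singular set near this point is the zero set of a holomorphic function. By the analytic Fredholm theorem, this function does not vanish identically for $\omega=\omega_0$. The mean of its roots $s$ near $s_0$ is therefore holomorphic in $\omega$. The real part of this mean lies below $u$ and equals $u$ at $\omega_0$. So $u$ is subharmonic on $\mathbb C$.

It is not constant, by Step 2 and $u(0)=-1$. If $u$ were bounded above on $i\bR$, the Phragm\'en--Lindel\"of principle would bound it in both half-planes, contradicting Liouville's theorem. Hence there are $A>0$, a sign, and $\hat W=t^sY\ne0$ with $\re s\ge1$, such that $W=\pm iA\sT W$. By the Hausdorff--Young inequality, $W\in\bL_\nu$ for all $\nu\le0$.

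Replace $(f,g)$ by $\sqrt A(f,g)$. Since $\sK(e^{\pm iz}-1)=\pm i(e^{\pm iz}-1)$, the real part of $(e^{\pm iz}-1)W$ lies in the kernel of $\mathrm{Id}-\sM_\infty$. By dilation invariance it is nonzero on every interval $(0,T)$.

\step4 The right inverse. Rescaling the time intervals $(4^n,4^{n+1})$ identifies $\bL_\nu$ over $(0,\infty)$ with the space of sequences in $L_q((1,4)\times\bR^2\times I)$ that are $q$-summable with weight $4^{n(2/q-\nu)}$. Then $\sM_\infty$ becomes convolution with a sequence $(\sM^{(n)})_{n\ge0}$. By \eqref{B}, the blocks of $\sK\sB$ are norm limits of integral operators with continuous, compactly supported kernels. So each $\sM^{(n)}$ is compact.

Boundedness on $\bL_{-1/2}$ shows that $\sum_n\rho^n\sM^{(n)}$ is holomorphic for $|\rho|<4^{2/q+1/2}$. The operator $\mathrm{Id}-\sM^{(0)}$ is invertible, because $\sM^{(0)}$ is causal and has small norm on short time intervals. By the analytic Fredholm theorem, we can choose $\nu\in(-0.45,-0.4)$ such that $\mathrm{Id}-\sum_n\rho^n\sM^{(n)}$ is invertible near the circle $|\rho|=4^{2/q-\nu}$. The Laurent coefficients of the inverse define an inverse of $\mathrm{Id}-\sM_\infty$ over $(0,\infty)$. By causality, extension by zero followed by this inverse is a right inverse over $(0,T)$.
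\end{proof}

\subsection{The construction}
Fix $f,g,\nu$ as in Lemma~\ref{lem:model}. Take normal coordinates $x$ at $x_0\in\Sigma$, the coordinate field $e_1=\pa_1$, and a smooth function $\eta$ with $\eta(0)=1$ and compact support $\Omega$ in the chart. For $k\ge0$ let $\chi_k\in C_c^\infty(I)$ equal $1$ at distance at least $2^{-k/2}$ from $\pa I$, with $|\pa_z^n\chi_k|\le C_n2^{nk/2}$. For complex functions $c=(c_k)_{k\ge0}$ put
$$
\cO c=\eta\,e_1\sum_{k\ge0}\chi_k\re\big(c_ke^{i2^kz}\big).
$$
The metric is Euclidean up to $O(|x|)$, so direct differentiation gives
\begin{equation}\label{O1}
\begin{split}
(\pa_t-\Delta_\sN-\kappa)\cO c&=\cO\big((\pa_t-\Delta+4^k)c_k\big)\\
&\quad+O\Big(\sum_k\Big[2^{3k/2}\sum_{n\le2}|\pa_z^nc_k|+|\nabla c_k|+|x||\nabla^2c_k|\Big]\Big).
\end{split}
\end{equation}
Let $|c_k|_*=|c_k|_q+|\pa_zc_k|_q$, and let $c_k^*$ denote the complex conjugate. We integrate the oscillating products by parts in $z$ and use $|1-\chi_k^2|_1\le C2^{-k/2}$. This gives
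\begin{equation}\label{O2}
\begin{split}
\sK(\cO c\otimes\cO c')&=\tfrac12\eta^2\,\sK\Big(\sum_k\re(c_k^*c_k')\Big)e_1\otimes e_1\\
&\quad+O\Big(\sum_{j,k}2^{-\max\{j,k\}/2}|c_j|_*|c_k'|_*\Big).
\end{split}
\end{equation}
We define the background flow and its residual by
$$
\psi^0=\cO(-i2^{-k}a_k),\qquad v^0=\pa_z\psi^0,\qquad\cC^0=(\pa_t-\Delta_\sN-\kappa)\psi^0,\qquad v_0=v^0(0).
$$
Then $v^0$ has zero vertical mean and satisfies the boundary conditions. By \eqref{ak}, $v^0\in C([0,T];L_3)\cap L_2((0,T);\bV)$ and $|v_0|\le C|x|^{-1/2}$. The $n$-th derivatives of the $k$-th term of $v_0$ have $L_r$-norm $O(2^{k(n+1/2-2/r)})$. So $v_0$ has the properties stated in Theorem~\ref{thm:non}. From \eqref{ak}, \eqref{O1} and \eqref{O2} we also get
\begin{equation}\label{bg}
\begin{gathered}
|v^0|+|w[v^0]|\le Ct^{-1/4},\qquad|v^0-\cO a|\le C\log(1/t),\\
|\sK(v^0\otimes v^0)|\le Ct^{-1/3},\qquad|\cC^0|\le Ct^{-1/2},\qquad\|\cC^0\|_3\le Ct^{-1/6}.
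\end{gathered}
\end{equation}
Write $a\odot b=a\otimes b+b\otimes a$, and define
$$
A\cR=1_\Omega\,\cD\sK\cR,\qquad B_1\cC=v^0\odot\cS(0,\cC),\qquad BW=B_1(Wv^0).
$$
We regard $A\cR$ as a function on $\bR^2\times I$. By Lemma~\ref{lem:stokes}, $B_1:\bL_{\nu-1/4}\to\bL_\nu$ is bounded, and $A$, $\pa_zA$ and $B$ are bounded on $\bL_\nu$.

\begin{lemma}\label{lem:true}
For small $T$, the operator $\mathrm{Id}-BA$ on $\bL_\nu$ has a nontrivial kernel and a right inverse with norm independent of $T$.
\end{lemma}
\begin{proof}
\step1 Averaging. Suppose that $\sum_{n\le2}\|\pa_z^nW\|_{(\nu)}\le1$, and let $c_k=-\sG_k(a_kW)$ for $k\ge0$. By \eqref{ak} and \eqref{comm},
$$
|\pa_z^nc_k|\le C2^{k/2}e^{-4^kt/2}\sG|\pa_z^nW|,\qquad\|\nabla c_k\|_{(\nu)}+\big\||x|\nabla^2c_k\big\|_{(\nu)}\le C2^{-k/2}.
$$
So the error in \eqref{O1} is bounded in $\bL_\nu$. With \eqref{bg} we see that $\pa_z\cO c=\cS(0,Wv^0+\cC')$, where $\|\cC'\|_{(\nu-1/8)}\le C$. Moreover, $\cO(i2^kc_k)$ is bounded in $\bL_{\nu+1/4}$ and differs from $\pa_z\cO c$ by a bounded element of $\bL_{\nu+1/2}$. Lemma~\ref{lem:stokes} and \eqref{bg} now give
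$$
\big\|BW-2\,\cO a\otimes\cO(i2^kc_k)\big\|_{(\nu+1/8)}\le C .
$$
We apply \eqref{O2} to the product. The error is at most $Ct^{-3/4}\sG|W|_*$. The main term $\re(a_k^*\,i2^kc_k)$ is the $k$-th term of $\sB W$. The terms of $\sB W$ with $k<0$ sum to at most $C\sG|W|$. Hence, with $u=\sK\sB W$,
\begin{equation}\label{avg}
\|\sK BW-\eta^2u\,e_1\otimes e_1\|_{(\nu)}\le CT^{1/8}.
\end{equation}

\step2 Removing the curvature. Let $y=\pa_1\sG u$, so that $\sM_\infty W=-\pa_1y$. By \eqref{B} and \eqref{comm}, $u$ and $\nabla y$ are bounded in $\bL_\nu$, while $|x|u$, $y$ and $|x|\nabla y$ are $O(\sqrt T)$ in $\bL_\nu$. In coordinates,
$$
(\pa_t-\Delta_\Sigma-\kappa)(\eta ye_1)-\dv(\eta^2u\,e_1\otimes e_1)=\dv E_1+E_2,
$$
with $|E_1|\le C|x|(|\nabla y|+|u|)$ and $|E_2|\le C(|y|+|\nabla y|+|u|)$. Applying $\dv\sG_\Sigma$ shows that $1_\Omega\cD(\eta^2u\,e_1\otimes e_1)=-\pa_1y+O(\sqrt T)$ in $\bL_\nu$. Together with \eqref{avg}, this gives $\|(AB-\sM_\infty)W\|_{(\nu)}\le CT^{1/8}$.

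\step3 Perturbation. Both $AB$ and $\sM_\infty$, as well as their $z$-derivatives, are bounded on $\bL_\nu$. Mollifying $W$ in $z$ at scale $T^{1/16}$, we deduce from Step 2 that
$$
\|(AB-\sM_\infty)W\|_{(\nu)}\le CT^{1/16}\big(\|W\|_{(\nu)}+\|\pa_zW\|_{(\nu)}\big).
$$
We now work in the space with norm $\|W\|_{(\nu)}+T^{1/32}\|\pa_zW\|_{(\nu)}$. There $AB-\sM_\infty$ has norm at most $CT^{1/32}$. This space contains the kernel of $\mathrm{Id}-\sM_\infty$. The right inverse $R_0$ from Lemma~\ref{lem:model} is uniformly bounded on it, because $R_0=\mathrm{Id}+\sM_\infty R_0$.

For small $T$, the operator $(\mathrm{Id}-AB)R_0$ is thus close to the identity, and $\mathrm{Id}-AB$ has a uniformly bounded right inverse $R_1$. If $\mathrm{Id}-AB$ were injective, $R_0$ would be onto, and $\mathrm{Id}-\sM_\infty$ would be injective. So there is $W\ne0$ with $W=ABW$. Then $BW\ne0$ lies in the kernel of $\mathrm{Id}-BA$, and $\mathrm{Id}+BR_1A$ is a right inverse.
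\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
For $(\cR,\cC)$ in the unit ball of $\bL_\nu\times\bL_{\nu-1/4}$, put
$$
V=\cS(v^0\otimes v^0+\cR,\cC),\qquad v=v^0+V,\qquad w=w[v].
$$
Then $v$ solves \eqref{PE} weakly if $v^0\otimes v^0+\cR=v\otimes v$ and $\cC=\cC^0+wv$. These two conditions read
\begin{equation}\label{fix}
\cR=B_1\cC+N_1,\qquad\cC=(A\cR)v^0+N_2,
\end{equation}
where
$$
N_1=v^0\odot\cS(v^0\otimes v^0+\cR,0)+V\otimes V,\qquad N_2=\cC^0+(w-\cD\sK\cR)v^0+wV .
$$
By Lemma~\ref{lem:stokes} and \eqref{bg}, the quantities
$$
\|V\|_{(\nu+1/4)},\quad\sup_tt^{0.23}\|V\|_\infty,\quad\|\cS(v^0\otimes v^0+\cR,0)\|_{(0)},\quad\|w-\cD\sK\cR\|_{(\nu+0.06)}
$$
are bounded. The fields inside the norms are affine in $(\cR,\cC)$. Hence $(N_1,N_2)$ maps the ball into $\bL_\nu\times\bL_{\nu-1/4}$, with size and Lipschitz constant at most $CT^{0.02}$.

Let $R$ be the right inverse from Lemma~\ref{lem:true}, and let $\cR_*$ be a unit vector in the kernel. For small $T$ and small $|s|$, the map
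$$
(\cR,\cC)\mapsto\big(\cR',(A\cR')v^0+N_2\big),\qquad\cR'=s\cR_*+R(N_1+B_1N_2),
$$
is a contraction of the ball. Its fixed point solves \eqref{fix}. The solution $v$ determines $(\cR,\cC)$, and hence $s$. So different values of $s$ give different solutions.

It remains to check the energy class. We have $\|v\|_q+\|w\|_q\le t^\nu\varphi(t)$ with $\varphi\in L_q(0,T)$. Duhamel's formula in $L_r$, with $1/r=1/3+1/q$, and the embedding $H^{0.04}_r\subset L_3$ give
$$
\|V(t)\|_3\le C\int_0^t(t-t')^{-0.52}\big(t'^{\,\nu}\varphi(t')\|v(t')\|_3+t'^{-1/6}\big)dt' .
$$
Thus a bound $\|v\|_3\le Ct^{-\sigma}$ with $\sigma\le1/4$ improves to $\|v\|_3\le C(1+t^{0.02-\sigma})$. Starting from $\sigma=1/4$, finitely many steps show that $\|v\|_3$ is bounded. Consequently $v\otimes v$, $wv$ and $\cC^0$ lie in $L_2((0,T)\times\sN)$. It follows that $v\in C([0,T];\bH)\cap L_2((0,T);\bV)$ and $\pa_tv\in L_2((0,T);\bV')$. Since $v(t)\in H^1_q$ for almost every $t$, the transport term does no work, and the energy equality holds. By Proposition~\ref{prop:LH}, each $v$ extends to a global Leray--Hopf solution with initial value $v_0$.
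\end{proof}

\appendix
\section{Inequalities on $\Sigma$ and $\sN$}\label{S:app}
Ladyzhenskaya's inequality on $\Sigma$, applied to $|f|_2$, gives
\begin{equation}\label{A1}
\|f\|_{4,2}^2\le C\|f\|_2(\|f\|_2+\|\nabla f\|_2).
\end{equation}
If $\dv\bar v=0$, then $w=w[v]$ vanishes on both walls. The inequalities of H\"older and Hardy yield
\begin{equation}\label{A2}
|w|_\infty+|w/d|_2\le C|\nabla v|_2 .
\end{equation}
For $f\in H^1_2(I)$ and $\lambda\ge1$ we have $|f|_\infty^2\le C\lambda^{-1/2}(|\pa_zf|_2^2+\lambda|f|_2^2)$. By Young's inequality,
\begin{equation}\label{A3}
|f|_2^2\le B+A|f|_\infty\quad\text{implies}\quad\lambda|f|_2^2-|\pa_zf|_2^2\le2\lambda B+C\lambda^{3/2}A^2 .
\end{equation}

Let $0<t\le1$ and $\varrho=\operatorname{dist}(x,y)$. The heat kernel satisfies $ct^{-1}e^{-\varrho^2/3t}\le G_t(x,y)\le Ct^{-1}e^{-\varrho^2/5t}$ by \cite{LY}, and $|\nabla_y\log G_t|\le C(t^{-1/2}+\varrho/t)$ by \cite{Hsu}. Hence
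\begin{equation}\label{A4}
G_t|\nabla_y\log G_t|^\theta\le Ct^{-\theta/2}G_{2t}\qquad(0\le\theta\le3/2,\ t\le1/2).
\end{equation}
For vector fields, $|e^{t\Delta_\Sigma}f|\le G_t|f|$; see \cite{HSU}. Let $1<q<\infty$. The map $f\mapsto\sup_tG_t|f|$ is bounded on $L_q(\Sigma)$ by \cite{Stein}, and $\bQ$ is bounded on $L_q$ by \cite[Proposition 2.1]{HSSW}. The Hardy--Littlewood maximal operator is bounded on $L_q(\bR;|t|^\beta dt)$ for $-1<\beta<q-1$ by \cite{Muck}. Finally, a function of one or two vector fields that is invariant under $O(2)$ obeys the Euclidean chain rule with covariant derivatives, as one sees in a synchronous orthonormal frame.

\begin{thebibliography}{99}
\bibitem{Bar} T. Barker, \emph{Uniqueness results for weak Leray--Hopf solutions of the Navier--Stokes system with initial values in critical spaces.} J. Math. Fluid Mech. \textbf{20} (2018).
\bibitem{CT} C. Cao, E.~S. Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics.} Ann. of Math. \textbf{166} (2007).
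\bibitem{Daf} C.~M. Dafermos, \emph{The second law of thermodynamics and stability.} Arch. Ration. Mech. Anal. \textbf{70} (1979).
\bibitem{G20} Y. Giga, M. Gries, M. Hieber, A. Hussein and T. Kashiwabara, \emph{Analyticity of solutions to the primitive equations.} Math. Nachr. \textbf{293} (2020).
\bibitem{G20b} Y. Giga, M. Gries, M. Hieber, A. Hussein and T. Kashiwabara, \emph{The hydrostatic Stokes semigroup and well-posedness of the primitive equations on spaces of bounded functions.} J. Funct. Anal. \textbf{279} (2020).
\bibitem{G21} Y. Giga, M. Gries, M. Hieber, A. Hussein and T. Kashiwabara, \emph{The primitive equations in the scaling invariant space $L^\infty(L^1)$.} J. Evol. Equ. \textbf{21} (2021).
\bibitem{HSU} H. Hess, R. Schrader and D.~A. Uhlenbrock, \emph{Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds.} J. Differential Geom. \textbf{15} (1980).
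\bibitem{HK} M. Hieber, T. Kashiwabara, \emph{Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces.} Arch. Ration. Mech. Anal. \textbf{221} (2016).
\bibitem{HSSW} M. Hieber, Y. Shao, G. Simonett and M. Wilke, \emph{The primitive equations on curved surfaces.} arXiv preprint (July 2026).
\bibitem{Hsu} E.~P. Hsu, \emph{Estimates of derivatives of the heat kernel on a compact Riemannian manifold.} Proc. Amer. Math. Soc. \textbf{127} (1999).
\bibitem{JS} H. Jia, V. \v Sver\'ak, \emph{Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?} J. Funct. Anal. \textbf{268} (2015).
\bibitem{Ju} N. Ju, \emph{On $H^2$ solutions and $z$-weak solutions of the 3D primitive equations.} Indiana Univ. Math. J. \textbf{66} (2017).
\bibitem{KPRZ} I. Kukavica, Y. Pei, W. Rusin and M. Ziane, \emph{Primitive equations with continuous initial data.} Nonlinearity \textbf{27} (2014).
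\bibitem{KZ} I. Kukavica, M. Ziane, \emph{On the regularity of the primitive equations of the ocean.} Nonlinearity \textbf{20} (2007).
\bibitem{LR} P.~G. Lemari\'e-Rieusset, \emph{The Navier--Stokes equations in the critical Morrey--Campanato space.} Rev. Mat. Iberoam. \textbf{23} (2007).
\bibitem{LLTW1} J. Li, L. Liu, E.~S. Titi and D. Wang, \emph{Uniqueness of Leray--Hopf weak solutions to the two-dimensional viscous primitive equations.} arXiv:2610.11339.
\bibitem{LLTW2} J. Li, L. Liu, E.~S. Titi and D. Wang, \emph{The sharp integrability threshold for the three-dimensional viscous primitive equations. Part I: Non-uniqueness of Leray--Hopf weak solutions.} arXiv:2612.48869.
\bibitem{LT} J. Li, E.~S. Titi, \emph{Existence and uniqueness of weak solutions to viscous primitive equations for a certain class of discontinuous initial data.} SIAM J. Math. Anal. \textbf{49} (2017).
\bibitem{LY} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator.} Acta Math. \textbf{156} (1986).
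\bibitem{LiaoTan} M. Liao, Z. Tan, \emph{Nonuniqueness of Leray--Hopf weak solutions to the three-dimensional viscous primitive equations.} arXiv:2612.43105.
\bibitem{LTW} J.-L. Lions, R. Temam and S. Wang, \emph{On the equations of the large-scale ocean.} Nonlinearity \textbf{5} (1992).
\bibitem{Muck} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function.} Trans. Amer. Math. Soc. \textbf{165} (1972).
\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations.} Amer. J. Math. \textbf{80} (1958).
\bibitem{Nik} N.~K. Nikolski, \emph{Treatise on the Shift Operator.} Springer, 1986.
\bibitem{PS} J. Pr\"uss, G. Simonett, \emph{Maximal regularity for evolution equations in weighted $L_p$-spaces.} Arch. Math. \textbf{82} (2004).
\bibitem{Stein} E.~M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory.} Princeton Univ. Press, 1970.
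\bibitem{Ves} E. Vesentini, \emph{On the subharmonicity of the spectral radius.} Boll. Un. Mat. Ital. (4) \textbf{1} (1968).
\end{thebibliography}
\end{document}
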